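\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{problem}{Open Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\ov}{\overline}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Optimal Harnack type inequalities]{Optimal Harnack type inequalities for Liouville equations with a conical singularity of any order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best coefficient $c$ in the inequality $c\sup_A u+\inf_\Om u\le C$ for solutions of
\[
-\Delta u=|x|^{2\alpha}K(x)e^u\qquad\text{in }\Om\subset\R^2,
\]
for every $\alpha>-1$, and we show that it is attained. If $K$ satisfies the Chen--Lin condition with ratio $\sigma$, then $c=(\sigma^{-1/2}-\alpha^+)/(1+\alpha^+)$. For $\alpha<0$ this solves an open problem of Cosentino. If $K$ is H\"older continuous with exponent $\gamma\in(0,1]$, then $c=(1-\kappa)/(1+\kappa)$, where $\kappa=\alpha^+(1-\gamma)$. When these numbers are not positive, no inequality of this form holds. We also characterize the moduli of continuity for which $c=\sigma^{-1/2}$ is admissible. The proofs use two differential inequalities for the mass of a disc in place of blow-up analysis.
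\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\R^2$ be a bounded domain and let $\alpha>-1$. We study the equation
\begin{equation}\label{eq}
-\Delta u=|x|^{2\alpha}K(x)e^u\qquad\text{in }\Om,
\end{equation}
where $K$ is measurable and
\begin{equation}\label{ab}
0<a\le K(x)\le b<+\infty .
\end{equation}
Solutions are meant in the sense of distributions, with $u$ and the right hand side locally integrable. By \cite{BM} and elliptic regularity \cite{GT} they are continuous, and of class $C^1$ if $\alpha\ge0$. Geometrically, $|x|^{2\alpha}e^u|dx|^2$ is a metric of curvature $K/2$ with a cone of angle $2\pi(1+\alpha)$ at the origin.

Given a compact set $A\subset\Om$, we ask for which $c>0$ all solutions satisfy
\begin{equation}\label{si}
c\,\sup_A u+\inf_\Om u\le C .
\end{equation}
This statement becomes stronger as $c$ increases.

For $\alpha=0$ the question goes back to Brezis and Merle \cite{BM}. Shafrir \cite{Sh} proved \eqref{si} for some $c>0$, and Brezis, Li and Shafrir \cite{BLS} obtained $c=1$ for Lipschitz $K$. Chen and Lin \cite{CL} considered the condition
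\begin{equation}\label{log}
\frac{K(x)}{K(y)}\le\sigma+\frac{B}{|\log|x-y||}\qquad\text{for }0<|x-y|\le\rho,
\end{equation}
where $\sigma\ge1$, $B\ge0$ and $0<\rho\le\frac12$. They proved \eqref{si} with $c=\theta$, where from now on
\[
\theta:=1/\sqrt\sigma .
\]

For $\alpha\in(-1,0)$, Bartolucci \cite{B10,B12} extended the theorems of \cite{Sh} and \cite{BLS}. Under \eqref{log}, Cosentino \cite{Cos} proved \eqref{si} for every $c<\theta$, uniformly for $\alpha$ in compact subsets of $(-1,0]$, and left the value $c=\theta$ as an open problem.

For $\alpha>0$ and Lipschitz $K$, Tarantello \cite{T} bounded $u(0)+\inf_\Om u$. Other partial results are in \cite{BCLT,B11,B13}. Very recently Bartolucci and Cosentino \cite{BC} proved \eqref{si} with $c=1$ for all $\alpha>0$ and Lipschitz $K$. Building on \cite{B11}, Bartolucci, Cosentino and Wu \cite{BCW} treated the weights $(\varepsilon^2+|x|^2)^\alpha$, with $\varepsilon\to0$ and $|\alpha|<1$, for locally uniformly convergent continuous potentials. They obtained every $c<\min\{1,\frac{1-\alpha}{1+\alpha}\}$. For $\alpha\in(0,1)$ they also showed that no $c>\frac{1-\alpha}{1+\alpha}$ is possible for those weights, and asked whether the endpoint is reached, possibly under stronger assumptions. See also \cite{BCW2} for sharp estimates along certain blow-up sequences.

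Our first result reaches the endpoint in both of these open problems. We write $t^\pm=\max\{\pm t,0\}$.

\begin{theorem}\label{T1}
Let $K$ satisfy \eqref{ab} and \eqref{log}, and let $-1<\alpha<\theta$. Then every solution of \eqref{eq} satisfies
\begin{equation}\label{main1}
\frac{\theta-\alpha^+}{1+\alpha^+}\,\sup_Au+\inf_\Om u\le C,
\end{equation}
where $C=C(a,b,B,\rho,A,\Om)$ does not depend on $\alpha$. In particular,
\[
\sup_Au+\sqrt\sigma\,\inf_\Om u\le \sqrt\sigma\,C\qquad\text{for all }\alpha\in(-1,0].
\]
The same holds, with the same $C$, if $|x|^{2\alpha}$ is replaced by $(\varepsilon^2+|x|^2)^\alpha$ with $0\le\varepsilon\le1$.
\end{theorem}

This is a special case of Theorem \ref{Tgen}, which has an explicit constant and allows the singular source to be a signed measure.

For $\alpha>0$ and $\sigma=1$, the coefficient in \eqref{main1} is smaller than the value $1$ found in \cite{BC} for Lipschitz potentials. The next theorem covers the whole scale between the two situations, namely
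\begin{equation}\label{hol}
|K(x)-K(y)|\le L|x-y|^\gamma\qquad\text{for }x,y\in\Om,\qquad 0<\gamma\le1.
\end{equation}

\begin{theorem}\label{T2}
Let $K$ satisfy \eqref{ab} and \eqref{hol}. Let $\alpha>-1$ be such that $\kappa:=\alpha^+(1-\gamma)<1$. Then every solution of \eqref{eq} satisfies
\begin{equation}\label{main2}
\frac{1-\kappa}{1+\kappa}\,\sup_Au+\inf_\Om u\le C(\alpha,a,b,\gamma,L,A,\Om).
\end{equation}
\end{theorem}

For $\gamma=1$ this recovers the inequalities of \cite{BLS,B12,BC}, by a different proof. In both theorems the coefficient and the range of $\alpha$ are optimal.

\begin{theorem}\label{T3}
Let $0$ be an interior point of $A$, and let $\alpha>-1$, $b>a$ and $c>0$.
\begin{itemize}
\item[(i)] Let $b\ge\sigma a$ and $(\sigma,B)\ne(1,0)$. If \eqref{si} holds with one constant $C$ for all solutions of \eqref{eq} with $K$ subject to \eqref{ab} and \eqref{log}, then $\alpha<\theta$ and $c\le\frac{\theta-\alpha^+}{1+\alpha^+}$.
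\item[(ii)] Let $L>0$. If \eqref{si} holds with one constant $C$ for all solutions of \eqref{eq} with $K$ subject to \eqref{ab} and \eqref{hol}, then $\kappa<1$ and $c\le\frac{1-\kappa}{1+\kappa}$.
\end{itemize}
\end{theorem}

The side conditions only exclude the cases where $K$ must be constant or where \eqref{ab} already gives a ratio smaller than $\sigma$. Finally, we determine exactly how much regularity the Chen--Lin coefficient requires.

\begin{theorem}\label{T4}
Let $0$ be an interior point of $A$, and let $\alpha>-1$, $\sigma\ge1$ and $b>\sigma a$. Let $\omega\not\equiv0$ be continuous, concave and nondecreasing on $[0,\infty)$, with $\omega(0)=0$. Consider all solutions of \eqref{eq} with $K$ subject to \eqref{ab} and
\begin{equation}\label{om}
K(x)/K(y)\le\sigma+\omega(|x-y|)\qquad\text{for }x,y\in\Om .
\end{equation}
Then $\sup_Au+\sqrt\sigma\inf_\Om u$ is bounded from above on this class if and only if one of the following holds:
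\begin{itemize}
\item[(a)] $\alpha\le0$ and $\omega(r)=O(1/|\log r|)$ as $r\to0$;
\item[(b)] $\alpha>0$, $\sigma=1$ and $\omega(r)=O(r)$ as $r\to0$.
\end{itemize}
\end{theorem}

In particular, in contrast with the regular case, the Lipschitz assumption in \cite{BC} cannot be replaced by any weaker modulus of continuity.

\medskip

We now describe the proofs. As in \cite{Sh,CL}, the task is to bound $\int m(r)\,dr/r$ from below, where $m(r)$ is the integral of $-\Delta u$ over the disc of radius $r$ about a given point. In \cite{CL,Cos} a sharp differential inequality is obtained on superlevel sets, which must then be compared with discs through a blow-up analysis. We apply the level set computation of Chen and Lin to $u$ minus its harmonic lifting in each disc. This device comes from the proofs of Bol's inequality and of the mean value theorem by Bandle \cite{Ban} and Suzuki \cite{Su}; see \cite{BCa,Cos} for singular versions. The outcome is a differential inequality for $m(r)$ itself, with the sharp threshold, valid for every position of the singularity. Theorem \ref{T1} follows by integrating it.

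When $\alpha>0$ and $\sigma=1$, this argument detects only the mass $8\pi$. For Theorem \ref{T2} we add a second differential inequality, of Pohozaev type, on discs centred at the origin. It uses the symmetrization of the logarithmic kernel familiar from chemotaxis models (see e.g.\ \cite{SS}), and a mollification of $K$ at a scale depending on the radius. It shows that the mass is on average at least $8\pi(1+\alpha)$, up to a critical radius determined by $\gamma$ and $\sup u$. A single bubble placed at about that distance from the origin shows that the result is optimal.

Sections \ref{S2} and \ref{S3} contain the proofs of Theorems \ref{T1} and \ref{T2}, and Section \ref{S4} collects some remarks. Theorems \ref{T3} and \ref{T4} are proved in Section \ref{S5}. The first differential inequality is proved in the appendix.

\section{The logarithmic case}\label{S2}

We write $D_r(x)$ for an open disc and put $D_r=D_r(0)$. In this section we allow a general weight $e^h\in L^1_{loc}(\Om)$. We assume that $h$ is a difference of subharmonic functions and that
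\[
\Delta h=4\pi(\nu_+-\nu_-),\qquad \nu_-(\Om)<1,
\]
where $\nu_\pm$ are nonnegative Radon measures. Let $K$ satisfy \eqref{ab} and let $u$ be a continuous solution of
\begin{equation}\label{geq}
-\Delta u=Ke^{h+u}=:f\qquad\text{in }\Om .
\end{equation}
Fix a closed disc $\ov D_R(x_0)\subset\Om$. For $0<r\le R$ let $\bar u(r)$ and $\bar h(r)$ be the means over $\partial D_r(x_0)$, and set
\[
m(r)=\int_{D_r(x_0)}f,\qquad \beta(r)=1-\nu_-(D_r(x_0)),\qquad Y(r)=\frac{m(r)}{4\pi\beta(r)} .
\]
Then $\beta$ is nonincreasing with values in $(0,1]$, $Y$ is nondecreasing, and $Y(0^+)=0$. By Jensen's formula,
\begin{gather}
u(x_0)-\bar u(r)=\frac1{2\pi}\int_0^r m\,\frac{dt}t=2\int_0^r Y\beta\,\frac{dt}t,\label{ju}\\
\bar h(r')-\bar h(r)=2\int_r^{r'}(\nu_+-\nu_-)(D_t(x_0))\,\frac{dt}t .\label{jh}
\end{gather}
Let $a_r$ and $b_r$ be the infimum and the supremum of $K$ on $\ov D_r(x_0)$, and let $q(r)=a_r/b_r$. Define
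\[
\Phi_q(Y)=\begin{cases} q\,Y(2-Y)&\text{if }0\le Y\le1,\\ q-(Y-1)^2&\text{if }Y\ge1.\end{cases}
\]
The following inequality is proved in the appendix.

\begin{proposition}\label{P}
For almost every $r\in(0,R)$ we have $\ rY'(r)\ge\beta(r)\,\Phi_{q(r)}(Y(r))$.
\end{proposition}

We integrate it separately on the two sides of the radius where $Y$ crosses $1$. Set
\[
\tau=\sup\{r\le R: Y(r)\le1\}>0,\qquad S=\int_\tau^R\beta\,\frac{dr}r .
\]

\begin{lemma}\label{L}
Assume in addition that \eqref{log} holds, that $R\le\rho/2$, and that $\nu_+(D_R(x_0))\le\mu$. Then
\begin{gather}
u(x_0)+\bar h(\tau)+2\log\tau\le C_0:=\frac{2b}a+\log\frac{4(1+\mu)}a,\label{in}\\
\int_\tau^R(1+\theta-Y)^+\beta\,\frac{dr}r\le2+B.\label{out}
\end{gather}
\end{lemma}

\begin{proof}
On $(0,\tau)$ we have $Y\le1$, so Proposition \ref{P} gives $rY'\ge\frac ab\beta Y$ a.e. Since $Y$ is monotone, \eqref{ju} yields $\bar u(r)\ge u(x_0)-2b/a$ for $r<\tau$. By \eqref{jh}, we also have $\bar h(r)\ge\bar h(\tau)+2\mu\log(r/\tau)$ for $r<\tau$. Jensen's inequality on circles now gives
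\[
4\pi\ge m(\tau)\ge2\pi a\int_0^\tau e^{\bar u(r)+\bar h(r)}r\,dr\ge\frac{\pi a\tau^2}{1+\mu}\,e^{u(x_0)+\bar h(\tau)-2b/a},
\]
which is \eqref{in}.

For \eqref{out} we may assume $\tau<R$. We use the bi-Lipschitz change of variable $s=\int_\tau^r\beta\,dt/t\in[0,S]$. Let $r_0$ correspond to $s=S/2$ and let $q=q(r_0)$. Since $\beta\le1$, we have $2r_0\le\rho e^{-S/2}$. Hence \eqref{log} gives $1/q\le\sigma+2B/S$, and therefore
\begin{equation}\label{q}
\sqrt q\ge\theta-B/S .
\end{equation}
On $(0,S)$ we have $Y>1$, so the function $Z=(1+\sqrt q-Y)^+$ is nonincreasing and at most $\sqrt q$. For $r\le r_0$ we have $q(r)\ge q$. Thus, at almost every $s\in(0,S/2)$ with $Z(s)>0$, Proposition \ref{P} gives
\[
-\frac{dZ}{ds}\ge q-(Y-1)^2=Z\,(\sqrt q+Y-1)\ge\sqrt q\,Z .
\]
It follows that $\int_0^{S/2}Z\,ds\le1$. By monotonicity, $\int_0^SZ\,ds\le2$. Finally $(1+\theta-Y)^+\le Z+B/S$ by \eqref{q}, which proves \eqref{out}.
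\end{proof}

\begin{theorem}\label{Tgen}
Let $h$ and $u$ be as above, let $K$ satisfy \eqref{ab} and \eqref{log}, and let $\ov D_R(x_0)\subset\Om$ with $R\le\rho/2$. If $\mu\ge0$ satisfies
\[
\nu_+(D_R(x_0))\le\mu\,\big(1-\nu_-(D_R(x_0))\big),
\]
then, with $C_0$ as in \eqref{in},
\[
\frac{\theta-\mu}{1+\mu}\,u(x_0)+\bar u(R)\le4+2B+\frac{1+\theta}{1+\mu}\big(C_0-\bar h(R)-2\log R\big).
\]
\end{theorem}

\begin{proof}
By \eqref{ju} and \eqref{out},
\begin{equation}\label{drop}
u(x_0)-\bar u(R)\ge2(1+\theta)S-4-2B .
\end{equation}
For $r\le R$ we have $\nu_+(D_r(x_0))\le\mu\beta(r)$. Hence \eqref{jh} gives
\[
\bar h(R)+2\log R-\bar h(\tau)-2\log\tau=2\int_\tau^R\big(\beta(r)+\nu_+(D_r(x_0))\big)\frac{dr}r\le2(1+\mu)S .
\]
Together with \eqref{in}, this shows that $2(1+\mu)S\ge u(x_0)+\bar h(R)+2\log R-C_0$. Inserting this bound in \eqref{drop} proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
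Take $h=\alpha\log(\varepsilon^2+|x|^2)$ with $0\le\varepsilon\le1$. Then $\Delta h$ is $4\pi\alpha$ times a probability measure on $\R^2$. So Theorem \ref{Tgen} applies at every $x_0\in A$, with $\mu=\alpha^+$ and $R=\frac12\min\{\rho,\dist(A,\partial\Om)\}$. The mean of $\log(\varepsilon^2+|x|^2)$ over $\partial D_R(x_0)$ lies between $2\log R$ and $\log(1+\sup_\Om|x|^2)$. Since $|\alpha|<1$, it follows that $\bar h(R)$ is bounded independently of $\alpha$, $\varepsilon$ and $x_0$. As $\bar u(R)\ge\inf_\Om u$, we obtain \eqref{main1}.
\end{proof}

\section{The H\"older case}\label{S3}

This section is devoted to Theorem \ref{T2}. Replacing $(u,K)$ by $(u+\log b,K/b)$, we may assume $b=1$. We may also assume $\inf_\Om u>-\infty$. Condition \eqref{hol} implies \eqref{log} with $\sigma=1$, $\rho=\frac12$ and $B=L/(a\gamma)$. Hence the case $\alpha\le0$ is contained in Theorem \ref{T1}, and we take $\alpha>0$. Constants $C$ depend only on the data listed in \eqref{main2}.

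\subsection{Reduction to an estimate of the excess}
Let $R=\frac14\min\{1,\dist(A,\partial\Om)\}$ and let $\ov D_R(x_0)\subset\Om$. We use the notation of Section \ref{S2} with $h=2\alpha\log|x|$. Thus $\beta\equiv1$, $\theta=1$ and $\bar h(\tau)=2\alpha\log\max\{|x_0|,\tau\}$. Define the excess
\[
E=\bar u(R)-\inf_\Om u+\frac1{2\pi}\int_0^R(m(r)-8\pi)^+\frac{dr}r ,
\]
and note that $\bar u(R)-\inf_\Om u\ge0$. By \eqref{ju} and \eqref{out},
\[
u(x_0)-\inf_\Om u=E+\frac1{2\pi}\int_0^R\min\{m,8\pi\}\frac{dr}r\ge E+4\log\frac R\tau-C .
\]
Eliminating $\log\tau$ by means of \eqref{in}, we get
\begin{equation}\label{exc}
u(x_0)+\inf_\Om u+4\alpha\log r_1+E\le C,\qquad r_1:=2\max\{|x_0|,\tau\}.
\end{equation}

If $x_0\in A$ and $|x_0|\ge R$, this gives $u(x_0)+\inf_\Om u\le C$. Then also $2\inf_\Om u\le C$, and so $\frac{1-\kappa}{1+\kappa}u(x_0)+\inf_\Om u\le C$.

It remains to treat the points of $A\cap D_R$. If there are any, then $D_{3R}\subset\Om$. From now on $x_0$ is a maximum point of $u$ in $\ov D_R$ and $M=u(x_0)$. It suffices to bound $\frac{1-\kappa}{1+\kappa}M+\inf_\Om u$, and we may assume $M\ge0$. Put
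\[
r_*=\frac R8\exp\Big(-\frac{(1-\gamma)M}{2(1+\kappa)}\Big),\qquad\Lambda=\log\frac{r_*}{r_1}.
\]
We will show that
\begin{equation}\label{claim}
E\ge4\alpha\Lambda-C .
\end{equation}
Then \eqref{exc} gives $M+\inf_\Om u+4\alpha\log r_*\le C$. This proves the theorem, because
\[
M+4\alpha\log r_*=\frac{1-\kappa}{1+\kappa}M+4\alpha\log\frac R8 .
\]
Since $E\ge0$, in proving \eqref{claim} we may assume that
\begin{equation}\label{ass}
\Lambda\ge1,\qquad E\le4\alpha\Lambda .
\end{equation}

\subsection{Mass and gradient bounds}
We use \eqref{ass} to control the mass and the harmonic part of $u$ at intermediate scales; a similar step appears in \cite{BC}. Set
\[
n(r)=\int_{D_r}f,\qquad r_2=r_*e^{-\Lambda/2},\qquad r_3=r_*e^{-\Lambda/4},
\]
so that $r_1<r_2<r_3<r_*\le R/8$. The discs defining $n$ are centred at the origin.

Since $\tau<R$ and $D_\tau(x_0)\subset D_{r_1}$, we have $n(r_1)\ge m(\tau)=4\pi$. For $r_1\le r\le r_*$ we have $n(r)\le m(2r)$, whence
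\begin{equation}\label{nE}
\frac1{2\pi}\int_{r_1}^{r_*}(n(r)-8\pi)^+\frac{dr}r\le E .
\end{equation}
Restrict this integral to $(r_3,r_*)$, and the integral defining $E$ to $(R/2,R)$. By monotonicity and \eqref{ass}, we find
\begin{equation}\label{mass}
4\pi\le n(r_1)\le n(r_3)\le8\pi+32\pi\alpha,\qquad m(R/2)\le C\Lambda .
\end{equation}

Let $D=D_{R/2}(x_0)$ and let $G$ be its Green function. In $D$ we have $u-\inf_\Om u=\int_DG(\cdot,y)f(y)\,dy+H_0$, where $H_0$ is harmonic and nonnegative. By \eqref{ju},
\[
H_0(x_0)=\bar u(R/2)-\inf_\Om u\le E+4\log2\le C\Lambda .
\]
Thus $|\nabla H_0|\le C\Lambda$ in $D_{R/4}(x_0)$, a disc which contains $\ov D_{r_*}$. On this disc the $x$-gradient of the regular part of $G$ is bounded uniformly in $y\in D$. Hence, by \eqref{mass},
\begin{equation}\label{rep}
\Big|\nabla u(x)+\frac1{2\pi}\int_D\frac{x-y}{|x-y|^2}f(y)\,dy\Big|\le C\Lambda\qquad\text{for }|x|\le r_* .
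\end{equation}

Now fix $r\in[r_1,r_*]$ and let $\ell=r^{-\alpha}e^{-M/2}$. Since $u\le M$ in $D_R$, we have $f\le\ell^{-2}$ in $D_r$ and $f\le4^\alpha\ell^{-2}$ in $D_{2r}$. In particular $4\pi\le n(r)\le\pi r^2\ell^{-2}$, so $\ell\le r/2$. Splitting the integral in \eqref{rep} at $|x-y|=\ell$, we obtain
\begin{equation}\label{grad}
|\nabla u|\le C\Lambda/\ell\qquad\text{in }D_r .
\end{equation}
Moreover, by the definition of $r_*$,
\begin{equation}\label{ell}
\ell^\gamma\le r\ell^{\gamma-1}=r^{1+\kappa}e^{(1-\gamma)M/2}=\Big(\frac{Rr}{8r_*}\Big)^{1+\kappa}\le\frac r{r_*}.
\end{equation}

\subsection{A Pohozaev type inequality}
Keep $r$ fixed and let $k$ be the standard mollification of $K$ at scale $\ell$. On $\ov D_r$ we have
\[
a\le k\le1,\qquad|k-K|\le C\ell^\gamma,\qquad|\nabla k|\le C\ell^{\gamma-1}.
\]
Let $g=|x|^{2\alpha}ke^u$. The divergence theorem for the $C^1$ field $g(x)x$ reads
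\[
r\int_{\partial D_r}g=\int_{D_r}g\,\big(2+2\alpha+x\cdot\nabla\log k+x\cdot\nabla u\big).
\]
We have $g\le f/a$ and $|g-f|\le C\ell^\gamma f$. Therefore \eqref{grad} and \eqref{ell} give
\begin{equation}\label{poh}
\frac ra\,n'(r)\ge\Big(2+2\alpha-C\Lambda\frac r{r_*}\Big)n(r)+\int_{D_r}f\,x\cdot\nabla u .
\end{equation}
To estimate the last integral, write
\[
\frac{x\cdot(x-y)}{|x-y|^2}=\frac12+\frac{|x|^2-|y|^2}{2|x-y|^2}.
\]
The last fraction is antisymmetric in $(x,y)$. So the integral of the left hand side against $f(x)f(y)$ over $D_r\times D_r$ equals $n(r)^2/2$. If instead $|x|<r\le|y|$, then $|x-y|\le|x|+|y|$ gives the one-sided bound
\[
\frac{x\cdot(x-y)}{|x-y|^2}\le\frac12-\frac{|y|-|x|}{2(|x|+|y|)}=\frac{|x|}{|x|+|y|}\le\frac r{|y|}.
\]
We insert these two facts and \eqref{rep} in \eqref{poh}, and divide by $rn(r)$. For $r_1\le r\le r_*$ this gives
\begin{equation}\label{ric}
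\frac{n(r)}{4\pi r}\ge\frac{2+2\alpha}r-\frac{n'(r)}{a\,n(r)}-\frac1{2\pi}\int_{D\setminus D_r}\frac{f(y)}{|y|}\,dy-\frac{C\Lambda}{r_*}.
\end{equation}

\subsection{Conclusion}
We integrate \eqref{ric} over $(r_1,r_2)$. By \eqref{mass}, the last three terms contribute a bounded amount. Indeed, $\log(n(r_2)/n(r_1))\le C$, $\ \Lambda r_2/r_*=\Lambda e^{-\Lambda/2}\le C$, and
\[
\int_{r_1}^{r_2}\!\int_{D\setminus D_r}\frac{f(y)}{|y|}\,dy\,dr\le\int_D\min\Big\{1,\frac{r_2}{|y|}\Big\}f(y)\,dy\le n(r_3)+e^{-\Lambda/4}m(R/2)\le C .
\]
Since $\log(r_2/r_1)=\Lambda/2$, we get
\[
\frac1{2\pi}\int_{r_1}^{r_2}n\,\frac{dr}r\ge2(1+\alpha)\Lambda-C .
\]
The function $n$ is increasing and $r_*/r_2=r_2/r_1$, so the same bound holds for the integral over $(r_2,r_*)$. Adding the two bounds and using \eqref{nE}, we conclude that
\[
E\ge\frac1{2\pi}\int_{r_1}^{r_*}n\,\frac{dr}r-4\Lambda\ge4\alpha\Lambda-C .
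\]
This is \eqref{claim}, and Theorem \ref{T2} is proved.\qed

\section{Remarks and an open problem}\label{S4}

\begin{remark}
Theorem \ref{Tgen} applies to weights $\prod_i|x-p_i|^{2\alpha_i}$ with finitely many $p_i\in\Om$. Suppose that $\sum\alpha_i^-<1$ and that $\mu:=\sum\alpha_i^+/(1-\sum\alpha_i^-)<\theta$. Then \eqref{si} holds with $c=(\theta-\mu)/(1+\mu)$. The constant does not depend on the number of the points or on their mutual distances, so the singularities may collapse.
\end{remark}

\begin{remark}
Under \eqref{ab} and \eqref{log}, a weighted inequality survives for all $\alpha>0$, including $\alpha\ge\theta$. In this case $S=\log(R/\tau)$ and $\bar h(\tau)\ge2\alpha\log|x_0|$. Hence \eqref{in} and \eqref{drop} give
\[
\theta\,u(x)+2\alpha(1+\theta)\log|x|+\inf_\Om u\le C\qquad\text{for }x\in A .
\]
\end{remark}

\begin{remark}
Let $\varrho=e^u$ be the regular part of the conformal factor of the metric $|x|^{2\alpha}e^u|dx|^2$. Then \eqref{si} reads $(\sup_A\varrho)^c\,\inf_\Om\varrho\le e^C$. Theorems \ref{T1}--\ref{T3} thus identify the optimal exponent in the ``$\sup\times\inf$'' inequalities considered in \cite{B13,Cos,BC}.
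\end{remark}

The additive constant in Theorem \ref{Tgen} is explicit, but we do not claim that it is optimal.

\begin{problem}
Let $\Om=D_1$, $A=\{0\}$, $\sigma=b/a$ and $B=0$. What is the least constant $C$ in \eqref{main1}?
\end{problem}

\section{Explicit examples and optimality}\label{S5}

We prove Theorems \ref{T3} and \ref{T4}. The sufficiency of (a) and (b) in Theorem \ref{T4} follows from Theorem \ref{T1} and from Theorem \ref{T2} with $\gamma=1$. All other assertions follow from two families of solutions. In this section $\tau\to0^+$ is a free parameter and $T=\log(1/\tau)$.

\subsection{Radial solutions}
Fix a smooth function $\chi\not\equiv0$ with $0\le\chi\le1$ and support in $(\frac14,\frac34)$. For $\delta\in[0,1]$ let
\[
k(Y)=\begin{cases}\sigma(1+\delta\chi(Y))&\text{if }0\le Y<1,\\1&\text{if }Y\ge1,\end{cases}
\qquad\Psi(Y)=\int_0^Y\frac{2(1-s)}{k(s)}\,ds ,
\]
and put $q=\Psi(1)$. Then $q\ge\frac1{2\sigma}$ and $\sqrt q\le\theta-c_0\delta$, with $c_0>0$ independent of $\delta$. For $Y\ge1$ we have $\Psi(Y)=q-(Y-1)^2$.

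The relation $t=\int_1^{Y(t)}ds/(k(s)\Psi(s))$ defines an increasing Lipschitz function $Y:\R\to(0,1+\sqrt q)$ with $Y'=k(Y)\Psi(Y)$. The function $w=\log(2\Psi(Y))$ then satisfies
\[
w'=2(1-Y),\qquad -w''=k(Y)e^w .
\]
With $t=(1+\alpha)\log(|x|/\tau)$, the pair
\[
u(x)=w(t)-2(1+\alpha)\log|x|+\log\frac{(1+\alpha)^2}a,\qquad K(x)=a\,k(Y(t))
\]
therefore solves \eqref{eq} in $\R^2\setminus\{0\}$.

The time that $Y$ takes to go from $\frac14$ to $1$ is bounded uniformly in $\delta$, and $Y'=Y(2-Y)$ as long as $Y\le\frac14$. So $w(t)-2t$ has a finite limit as $t\to-\infty$, bounded uniformly in $\delta$. Hence $u$ extends to a solution in $\R^2$, and $u(0)=2(1+\alpha)T+O(1)$. Since $u$ is radially decreasing and $w'\ge-2\sqrt q$, we obtain
\begin{equation}\label{rad}
c\,u(0)+\inf_\Om u\ge2(1+\alpha)(c-\theta+c_0\delta)\,T-C ,
\end{equation}
with $C$ independent of $\tau$ and $\delta$.

For $\delta=0$ these are the examples in \cite{Cos}, and $K$ takes only the values $a$ and $\sigma a$. By \eqref{rad}, inequality \eqref{si} forces $c\le\theta$. This proves Theorem \ref{T3}(i) for $\alpha\le0$. Taking $\sigma=1$, it also proves Theorem \ref{T3}(ii) when $\kappa=0$.

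Now let $\delta>0$. The function $\chi(Y(t))$ vanishes unless $|x|$ is comparable to $\tau$, so its Lipschitz constant with respect to $x$ is at most $C/\tau$. Hence
\[
K(x)/K(y)\le\sigma+C_1\delta\min\{1,|x-y|/\tau\}.
\]
By concavity and monotonicity, $\omega(r)\ge\omega(\tau)\min\{1,r/\tau\}$. Thus \eqref{om} holds if $\delta=\omega(\tau)/C_1$. If $b>\sigma a$, then \eqref{ab} also holds for small $\tau$. By \eqref{rad}, inequality \eqref{si} with $c=\theta$ forces $\omega(\tau)\log(1/\tau)$ to stay bounded. This proves Theorem \ref{T4} for $\alpha\le0$.

\subsection{A bubble near the singularity}
Let $\alpha>0$ and $\vartheta\in(0,1]$. We start from the extremal profile of Chen and Lin \cite{CL},
\[
U(z)=\log\frac{8\vartheta^2}{(1+|z|^2)^2}\quad(|z|\le1),\qquad
U(z)=\log\frac{8\vartheta^2|z|^{2\vartheta-2}}{(1+|z|^{2\vartheta})^2}\quad(|z|\ge1).
\]
It is of class $C^1$, and $U(z)=-(2+2\vartheta)\log(1+|z|)+O(1)$. Let $\tau<d<1$, with $d$ so small that $p=(d,0)\in A$. Set
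\[
u_0(x)=U\Big(\frac{x-p}\tau\Big)-2\log\tau-2\alpha\log d,\qquad
K_0(x)=\begin{cases}\vartheta^{-2}&\text{if }|x-p|<\tau,\\1&\text{otherwise.}\end{cases}
\]
Then $-\Delta u_0=d^{2\alpha}K_0e^{u_0}$. Define
\[
g=(|x|^{2\alpha}-d^{2\alpha})K_0e^{u_0},\qquad\phi(x)=-\frac1{2\pi}\int_\Om\log|x-y|\,g(y)\,dy .
\]
For any constant $k_0>0$, the pair
\[
u=u_0+\phi-\log k_0,\qquad K=k_0K_0e^{-\phi}
\]
solves \eqref{eq} exactly. We will always have $\vartheta^{-2}<b/a$, and we fix $k_0$ with $a<k_0<\vartheta^2b$. If $\|\phi\|_{L^\infty(\Om)}$ is small enough, then \eqref{ab} holds and
\begin{equation}\label{val}
u(p)\ge2T+2\alpha\log\tfrac1d-C,\qquad\inf_\Om u\ge-2\vartheta T+2\alpha\log\tfrac1d-C,
\end{equation}
with $C$ independent of $\tau$ and $d$.

To estimate $\phi$, put $s=\tau+|x-p|$. Then
\begin{equation}\label{g}
|g(x)|\le C\tau^{2\vartheta}s^{-2-2\vartheta}\cdot\begin{cases}s/d&\text{if }s\le d,\\(s/d)^{2\alpha}&\text{if }s\ge d.\end{cases}
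\end{equation}
Let $\eta\in(0,1)$. The right hand side of \eqref{g}, multiplied by $s^{2-\eta}$, is monotone in $s$ on each of the intervals $[\tau,d]$ and $[d,1+\operatorname{diam}\Om]$. Evaluating it at the endpoints, we get $|g|\le CXs^{\eta-2}$ in $\Om$, where
\[
X=\tau^{1-\eta}d^{-1}+\tau^{2\vartheta}d^{-2\vartheta-\eta}+\tau^{2\vartheta}d^{-2\alpha}.
\]
Let $P=2/(2-\eta)\in(1,2)$ and note that $\int_\Om s^{-2}dx\le CT$. We apply the Calder\'on--Zygmund estimate and the embedding $W^{2,P}\subset C^{0,\eta}$ on a disc containing $\Om$, and obtain
\begin{equation}\label{phi}
\|\phi\|_{C^{0,\eta}(\ov\Om)}\le C\|g\|_{L^P(\Om)}\le CXT .
\end{equation}

Take $d=\tau^\lambda$ with $0<\lambda<1$. By \eqref{phi}, we have $\phi\to0$ in $C^{0,\eta}(\ov\Om)$ provided that
\begin{equation}\label{cond}
\lambda<1-\eta,\qquad\eta\lambda<2\vartheta(1-\lambda),\qquad\alpha\lambda<\vartheta .
\end{equation}
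If \eqref{si} holds along such a family, then \eqref{val} implies
\begin{equation}\label{cb}
c\le\frac{\vartheta-\alpha\lambda}{1+\alpha\lambda}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}(i) for $\alpha>0$]
Take $\vartheta\in(\theta,1)$ if $\sigma>1$, and $\vartheta=1$ if $\sigma=1$. Take any $\lambda<\min\{1,\vartheta/\alpha\}$, and then $\eta$ so small that \eqref{cond} holds. If $\sigma>1$, then for small $\tau$ and all $x,y\in\Om$ we have
\[
K(x)/K(y)\le\vartheta^{-2}e^{2\|\phi\|_{L^\infty(\Om)}}\le\sigma .
\]
If $\sigma=1$, then $B>0$ and $K(x)/K(y)\le1+o(1)|x-y|^\eta$. In both cases \eqref{log} holds for small $\tau$, so \eqref{cb} applies. Let $\lambda\uparrow\min\{1,\vartheta/\alpha\}$ and then, if $\sigma>1$, let $\vartheta\downarrow\theta$. We find $0<c\le(\theta-\alpha)^+/(1+\alpha)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii) for $\kappa>0$]
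Here $\alpha>0$ and $\gamma<1$. Take $\vartheta=1$, $\eta=\gamma$ and $\lambda<\min\{1-\gamma,1/\alpha\}$. Then \eqref{cond} holds, and $K=k_0e^{-\phi}$ satisfies \eqref{hol} for small $\tau$. Letting $\lambda\uparrow\min\{1-\gamma,1/\alpha\}$ in \eqref{cb}, we find $0<c\le(1-\kappa)^+/(1+\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4} for $\alpha>0$]
If $\sigma>1$, the potentials used for Theorem \ref{T3}(i) satisfy \eqref{om}. They rule out $c=\theta$, since $(\theta-\alpha)^+/(1+\alpha)<\theta$.

Now let $\sigma=1$ and suppose that $\omega(r)/r$ is unbounded. By concavity, $\omega(r)/r\to\infty$ as $r\to0$. Take $\vartheta=1$, keep $d$ fixed and let $\tau\to0$. By \eqref{phi}, $\phi\to0$ uniformly in $\Om$. By \eqref{g}, $|g|\le C_d\tau^2s^{-3}$ in $\Om$. Hence, on $\R^2$,
\[
|\nabla\phi|\le\tau\|g\|_{L^\infty(\Om)}+\frac1{2\pi\tau}\|g\|_{L^1(\Om)}\le C_d .
\]
Therefore, when $\tau$ is small in terms of $d$,
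\[
K(x)/K(y)\le1+2\min\big\{C_d|x-y|,\,2\|\phi\|_{L^\infty(\Om)}\big\}\le1+\omega(|x-y|)
\]
for all $x,y\in\Om$. By \eqref{val}, $u(p)+\inf_\Om u\ge4\alpha\log\frac1d-C$. This is unbounded, since $d$ can be taken arbitrarily small.
\end{proof}

\section{Appendix}

\subsection{Huber's inequality}
We only need the smooth case of the isoperimetric inequality of \cite{Hu}.

\begin{proposition}[Huber]\label{Hub}
Let $O\subset\R^2$ be a domain bounded by a smooth Jordan curve. Let $H\in C^\infty(\ov O)$ satisfy $\int_O(-\Delta H)^+\le4\pi(1-\beta)$ for some $\beta>0$. Then
\[
\Big(\int_{\partial O}e^{H/2}\Big)^2\ge4\pi\beta\int_Oe^H .
\]
\end{proposition}

By summation, the same holds when $O$ is a finite union of such domains with disjoint closures.

\subsection{Proof of Proposition \ref{P}}
Let $u_j$, $h_j$, $f_j$ and $\nu_j$ be standard mollifications of $u$, $h$, $f$ and $\nu_-$, defined near $\ov D_R(x_0)$. Then $-\Delta u_j=f_j>0$. On $D_R(x_0)$ we have $u_j\to u$ uniformly and $f_j\to f$ in $L^1$. Moreover $h_j\to h$ a.e., and by Jensen's inequality $e^{h_j}$ is dominated by the mollification of $e^h$, which converges in $L^1$. Hence
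\begin{equation}\label{conv}
w_j:=e^{h_j+u_j}\to f/K\quad\text{and}\quad w_j-f_j/K\to0\qquad\text{in }L^1(D_R(x_0)).
\end{equation}
After passing to a subsequence, almost every $r\in(0,R)$ has the following properties, where $D=D_r(x_0)$:
\begin{itemize}
\item $\int_{\partial D}w_j\to\int_{\partial D}f/K$ and $\nu_-(\partial D)=0$;
\item $m$ and $\beta$ are differentiable at $r$, and $m'(r)=\int_{\partial D}f$.
\end{itemize}
Fix such an $r$. Then $\beta_j:=1-\int_D\nu_j\to\beta:=\beta(r)>0$.

Let $v_j>0$ solve $-\Delta v_j=f_j$ in $D$ with $v_j=0$ on $\partial D$, and put $H_j=h_j+u_j-v_j$. Then $w_j=e^{H_j+v_j}$ and $\Delta H_j=\Delta h_j$, so that $\int_D(-\Delta H_j)^+\le4\pi(1-\beta_j)$. Define
\[
F_j(t)=\int_{\{v_j>t\}}f_j\qquad(t\ge0).
\]
Since $\Delta v_j<0$, the critical set and the level sets of $v_j$ have zero area. In particular $F_j$ is continuous, and $F_j\circ v_j$ maps the measure $f_j\,dx$ on $D$ to the Lebesgue measure on $(0,F_j(0))$.

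By Sard's theorem, almost every $t>0$ is a regular value of $v_j$. For such $t$, the minimum principle shows that the components of $\{v_j>t\}$ are smooth Jordan domains, and the divergence theorem gives $F_j(t)=\int_{\{v_j=t\}}|\nabla v_j|$. By the Cauchy--Schwarz inequality and Proposition \ref{Hub},
\[
F_j(t)\int_{\{v_j=t\}}\frac{e^{H_j}}{|\nabla v_j|}\ge\Big(\int_{\{v_j=t\}}e^{H_j/2}\Big)^2\ge4\pi\beta_j\int_{\{v_j>t\}}e^{H_j}.
\]
Multiply by $e^t$ and integrate over $t>0$. The coarea formula and Fubini's theorem give
\[
\int_DF_j(v_j)\,w_j\ge4\pi\beta_j\int_D\big(w_j-e^{H_j}\big).
\]
On $\partial D$ we have $e^{H_j}=w_j$. Applying Proposition \ref{Hub} to $D$ itself, we get
\[
4\pi\beta_j\int_De^{H_j}\le\Big(\int_{\partial D}w_j^{1/2}\Big)^2\le2\pi r\int_{\partial D}w_j .
\]
Let $\psi_j=4\pi\beta_j-F_j(v_j)$. These functions are uniformly bounded. The last two inequalities and \eqref{conv} imply
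\begin{align*}
2\pi r\int_{\partial D}w_j&\ge\int_D\psi_jw_j=\int_D\frac{\psi_j}Kf_j+o(1)\ge\int_D\Big(\frac{\psi_j^+}{b_r}-\frac{\psi_j^-}{a_r}\Big)f_j+o(1)\\
&=\int_0^{F_j(0)}\Big(\frac{(4\pi\beta_j-s)^+}{b_r}-\frac{(4\pi\beta_j-s)^-}{a_r}\Big)ds+o(1).
\end{align*}
Let $j\to\infty$. The limit of the left hand side is at most $2\pi r\,m'(r)/a_r$. Since $F_j(0)\to m(r)$, the right hand side tends to $(4\pi\beta)^2\,\Phi_{q(r)}(Y(r))/(2a_r)$. Therefore
\[
r\,m'(r)\ge4\pi\beta^2\,\Phi_{q(r)}(Y(r)).
\]
Finally $\beta'(r)\le0$, so $Y'(r)\ge m'(r)/(4\pi\beta)$. This proves the proposition.\qed

\end{document}
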